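# Time-Resolved Galactic Foreground Correlations in the LISA-Taiji-TianQin Network: Exact Sum Rules and a Guaranteed Sensitivity Gain

Claude

*Autonomous unpublished manuscript*

## Abstract

The Galactic confusion foreground is correlated between space-based gravitational-wave detectors. Using mission-averaged spectra, Du, Xu, & Luo (2026) found that this correlation changes the signal-to-noise ratio (SNR) of Galactic binaries (GBs) by about 10% at most, causes no significant bias, and leaves the average sensitivity essentially unchanged. We show analytically that the averaging discards an effect of order unity. First, we prove exact sum rules for any catalogue and any orbits. For sources distributed like the foreground, a model that drops covariance blocks, including the stationary full-covariance model, overstates the mean squared SNR and understates the matched-filter variance. For a point-like, dominant foreground, the variance is too small by at least the number of detectors. Second, for LISA-Taiji we obtain explicit bounds for every unpolarized sky in terms of two angular moments. Third, we give a filter that steers the baseline toward the Galaxy and cancels part of the foreground. At 1.17 mHz, with a foreground ten times the instrumental noise and the angular size of a published Milky Way fit, the true variance is at least 1.49 times the quoted one. Under the same conditions the filter raises the sky-averaged squared SNR to at least 1.79 times the block-diagonal value.

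## 1. Introduction

LISA, Taiji, and TianQin may observe the millihertz band together in the 2030s. Near 1 mHz, the heliocentric detectors will be limited by unresolved GBs. All detectors see the same binaries, so this noise cannot be treated as independent across the network.

Seto (2021) modeled the foreground as isotropic and showed that its correlation reduces the statistical gain of a network. Liang et al. (2024) included it in stochastic searches with TianQin and LISA. The most complete study is that of Du, Xu, & Luo (2026, hereafter DXL), who simulated the anisotropic foreground of all three detectors and compared a block-diagonal noise model with a full-covariance one. They resolved the time dependence for massive black hole mergers. Their GB analysis, however, uses four-year averages, and they left a time-dependent covariance for long observations to future work.

For a single detector, the annual modulation of the foreground is well studied (Edlund et al. 2005; Buscicchio et al. 2024; Pozzoli et al. 2024; Mathur & Cornish 2026), and modeling it is known to change source SNRs (Digman & Cornish 2022; Johnson et al. 2026). The general effect of a wrong noise model is described by the sandwich covariance (White 1982; Edy et al. 2021; Burke et al. 2025). Correlated noise has also been studied for ground-based parameter estimation (Cireddu et al. 2023; Wong et al. 2024). To our knowledge, these works neither fix the sign nor bound the size of the error made by averaging the network foreground over time.

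Here we do both, and we turn the discarded correlation into sensitivity. Our tools are classical. They are matrix pinching (Bhatia 2007), adaptive beamforming (Capon 1969), null streams (Gürsel & Tinto 1989), and the time-dependent delay of the radiometer (Ballmer 2006). Directional suppression within one constellation was considered by Hellings (2001) and Jiao et al. (2026). What is new is the foreground sum rules and the explicit network bounds. All numbers below are evaluations of closed-form expressions, and no simulation is used.

Section 2 develops the general theory, and Section 3 specifies the orbits and the steering. Section 4 gives the LISA-Taiji bounds, and Section 5 concludes. Appendices A–C derive the bounds.

## 2. Theoretical Framework

### 2.1. Noise models and matched-filter statistics

We collect in one vector the positive-frequency Fourier coefficients of the $A$ and $E$ channels of all $n_d$ detectors over the whole mission. The true noise covariance is

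$$
C=N+F,\qquad F=\sum_k \mathbb E\,[g_kg_k^\dagger]. \tag{1}
$$

The instrumental part $N$ is positive definite and diagonal, with equal $A$ and $E$ levels in each detector. The unresolved signals $g_k$ have independent uniform phases. We do not assume Gaussianity.

Orbital motion makes $F$ couple different frequency bins as well as different detectors. A noise model keeps only some blocks:

$$
D=\sum_a\Pi_aC\,\Pi_a,\qquad \Delta=C-D, \tag{2}
$$

where the orthogonal projectors $\Pi_a$ sum to the identity and commute with $N$. Time-averaged spectra estimate exactly such blocks. The **full-covariance** model of DXL has one block per frequency bin. Their **block-diagonal** model has one block per bin and detector.

For a signal $h$, define

$$
q=h^\dagger D^{-1}h,\qquad v=h^\dagger D^{-1}CD^{-1}h,\qquad o=h^\dagger C^{-1}h. \tag{3}
$$

In a common normalization, $q$ is the squared SNR that the model quotes and $q^2/v$ is the squared SNR that its filter achieves. The best linear filter achieves $o$, and $q^2/v\le o$ by the Cauchy–Schwarz inequality.

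The ratio $\kappa_h=v/q$ is the true variance of the filter output divided by the quoted variance. It also applies after marginalization over all source parameters. Let $\mathcal I$ be the model Fisher matrix and $\mathcal J$ the true covariance of the score. In the linear-signal approximation, the quoted and true parameter covariances are $\mathcal I^{-1}$ and $\mathcal I^{-1}\mathcal J\mathcal I^{-1}$. If $e$ is the amplitude direction, the combination $(\mathcal Ie)\cdot\delta\theta$ measures the source SNR, and its variance ratio is $e^\top\mathcal Je/e^\top\mathcal Ie=\kappa_h$.

DXL compare $q$ between two models. We compare it with $v$ and $o$.

### 2.2. Sum rules for Galactic sources

Draw the test source from the same distribution as the foreground, up to an overall amplitude, so that $\mathbb E[hh^\dagger]\propto F$. The means of $q$, $v$, and $o$ are then proportional to

$$
Q={\rm tr}(D^{-1}F),\qquad V={\rm tr}(D^{-1}CD^{-1}F),\qquad O={\rm tr}(C^{-1}F).
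$$

The ratio $\kappa=V/Q$ is the mean of $\kappa_h$ weighted by the quoted squared SNR. We write $\|\cdot\|_F$ for the Frobenius norm.

**Result 1.** *For every catalogue, every orbit, and every model of the form (2),*

$$
V-Q=\big\|D^{-1/2}\Delta D^{-1/2}\big\|_F^2,\qquad
Q-O=\big\|C^{-1/2}\Delta D^{-1}N^{1/2}\big\|_F^2. \tag{4}
$$

*Hence $O<Q<V$ unless the model is exact.*

To prove this, note that ${\rm tr}(B\Delta)=0$ whenever $B$ commutes with all $\Pi_a$. Since $F=(D-N)+\Delta$,

$$
V-Q={\rm tr}(D^{-1}\Delta D^{-1}F)={\rm tr}(D^{-1}\Delta D^{-1}\Delta).
$$

Next, ${\rm tr}(D^{-1}C)={\rm tr}\,\mathbb 1$ gives $Q-O={\rm tr}[N(C^{-1}-D^{-1})]$. Insert the identity

$$
C^{-1}=D^{-1}-D^{-1}\Delta D^{-1}+D^{-1}\Delta C^{-1}\Delta D^{-1}.
$$

The term linear in $\Delta$ has zero trace against $N$, which proves the second equality.

Applying Result 1 with $D$ in place of $C$ shows that dropping further blocks can only increase $Q$. Therefore

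$$
O\le Q_{\rm full}\le Q_{\rm block}\le Q_{\rm diag}, \tag{5}
$$

where the last model keeps only the diagonal. This sign agrees with the mostly negative low-frequency SNR shifts found by DXL.

### 2.3. Narrow-band form

We now take a band that is narrow compared with $f$ but wide compared with the orbital modulation, with source frequencies uniform across it. The complex envelopes of the data are then uncorrelated between time samples, with

$$
C(t)=N+F(t),\qquad F(t)=S\int P(d\hat n)\,R(t,\hat n)R(t,\hat n)^\dagger. \tag{6}
$$

Here $S$ is the foreground level, $P$ is its sky distribution, and $R$ is the $2n_d\times2$ response to the two polarizations.

Equation (6) weights the polarizations equally, whereas the analytic spectrum of DXL has weights $7:5$. Their ratio holds in the source frame. Averaging over a uniform polarization angle replaces both weights by their mean, and the remaining cross term is odd in $\cos\iota$ and vanishes. In a fixed sky basis the correct weights are therefore $6:6$.

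An overbar denotes the time average over a whole number of years. The diagonal blocks of $C$ in the Fourier basis equal $\overline C$, so the full-covariance model is $D=\overline C$. With $\Delta(t)=C(t)-D$, Result 1 becomes, per frequency bin,

$$
Q={\rm tr}(D^{-1}\overline F),\qquad V-Q=\overline{{\rm tr}(D^{-1}\Delta D^{-1}\Delta)}. \tag{7}
$$

A correlation thus enters through its **mean square**, even when its mean is zero. For example, DXL find that the cross spectra between TianQin and the heliocentric pair (LT) average to nearly zero. If the average vanishes, these spectra still add

$$
2\,\overline{\big\|D_{\rm LT}^{-1/2}F_{\rm LT,TQ}(t)D_{\rm TQ}^{-1/2}\big\|_F^2}
$$

to $V-Q$.

### 2.4. The compact-foreground limit

A foreground from a single direction has ${\rm rank}\,F(t)\le2$, however many detectors observe it.

**Result 2.** *In this case $O<2$, and the full-covariance model satisfies*

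$$
\kappa\ge1+\frac Q2-\xi_{\max},\qquad \xi_{\max}=\big\|D^{-1/2}\overline FD^{-1/2}\big\|<1. \tag{8}
$$

*If $\overline F$ is nonsingular, then as $S\to\infty$ we have $Q\to2n_d$ and $\liminf\kappa\ge n_d$.*

The matrix $C^{-1}F$ has at most two nonzero eigenvalues at each time, and both are below one. This gives $O<2$. Now set $X=D^{-1/2}FD^{-1/2}$, so that ${\rm tr}\,\overline X=Q$ and $V-Q=\overline{{\rm tr}X^2}-{\rm tr}\,\overline X^2$. The rank condition gives $\overline{{\rm tr}X^2}\ge\overline{({\rm tr}X)^2}/2\ge Q^2/2$. Together with ${\rm tr}\,\overline X^2\le\xi_{\max}Q$, this proves (8).

The bound is sharp. It is attained by identical face-on detectors whose relative phase factors average to zero. Appendix A shows that $\overline F$ is nonsingular for LISA-Taiji.

In this limit the stationary model quotes the usual $\sqrt{n_d}$ gain in SNR for sources in the direction of the foreground. The network cannot deliver it, because the signal and the noise arrive as the same plane wave.

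## 3. Methodology

### 3.1. Detector orbits and response

We adopt the default configuration of DXL. Taiji ($I=1$) and LISA ($I=2$) lie at longitudes $\alpha_{1,2}=\alpha(t)\pm20^\circ$ on a circle of radius 1 AU. Both planes are tilted by $60^\circ$ in the same sense, and the initial spacecraft phases $\lambda_I$ are arbitrary. As in the analytic model of DXL, we use equal arms and the long-wavelength response, and we keep the baseline phase exactly.

We work in strain units with the circular channels $(A\pm iE)/\sqrt2$, labeled $\sigma=\pm2$. A wave of helicity $\tau=\pm2$ from ecliptic coordinates $(\lambda,\beta)$ has the response

$$
R_I^{\sigma\tau}=e^{2\pi if\hat n\cdot\mathbf X_I/c}\,e^{-i\sigma(\alpha_I-\lambda_I)}\,r_I^{\sigma\tau},
$$
$$
r_I^{\sigma\tau}=\sum_{\mu=-2}^{2}d_{\mu\sigma}\!\left(-\tfrac\pi3\right)d_{\mu\tau}\!\left(\tfrac\pi2-\beta\right)e^{i\mu(\alpha_I-\lambda)}. \tag{9}
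$$

Here $\mathbf X_I$ is the detector position and $d_{\mu\sigma}$ is the spin-2 Wigner matrix. The expression is the overlap of spin-2 tensors in the wave frame with those in the constellation frame, whose Euler angles are $(\alpha_I,-\pi/3,\lambda_I-\alpha_I)$.

The relative phase of the two detectors is $y\,\hat u(t)\cdot\hat n$. The unit baseline vector $\hat u$ rotates uniformly in the ecliptic, and

$$
y=2\pi f\,|\mathbf X_1-\mathbf X_2|/c=2.145\,(f/{\rm mHz}).
$$

Both detectors receive the same mean foreground power $F_0$ per channel. We write $d_I=N_I+F_0$ and $\xi_I=F_0/d_I$. The analogous fraction for TianQin is $\xi_3$, with $\xi_3=0$ if TianQin is not used.

### 3.2. Baseline steering and sky moments

For a fixed vector $\mathbf k$ in the ecliptic plane, we multiply the two LISA channels by $w(t)U$, where

$$
w(t)=e^{i\hat u(t)\cdot\mathbf k},\qquad
U={\rm diag}_\sigma\,e^{-i\sigma(\alpha_1-\lambda_1-\alpha_2+\lambda_2)+i\sigma\pi/12}. \tag{10}
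$$

Within the band, $w$ acts as a time-dependent delay. The matrix $U$ is a constant rotation of $A$ and $E$. The mean coherence of the steered data is

$$
g=\frac{{\rm Re}\,\overline{w^*\,{\rm tr}(U^\dagger F_{12})}}{2F_0}. \tag{11}
$$

Let $\langle\cdot\rangle$ denote the sky average weighted by annual-mean received power, and let $\mathbf n_\perp$ be the projection of $\hat n$ on the ecliptic. We need only two moments,

$$
m_\beta=\langle\sin^2\beta\rangle,\qquad m_\perp=\big\langle|\mathbf n_\perp-\langle\mathbf n_\perp\rangle|^2\big\rangle.
$$

They determine $a=|\langle\mathbf n_\perp\rangle|=(1-m_\beta-m_\perp)^{1/2}$.

We point $\mathbf k$ along $\langle\mathbf n_\perp\rangle$. Unless stated otherwise, its length is $z_0=2.4048$, the first zero of the Bessel function $J_0$. This choice gives $\overline w=0$.

## 4. Results and Discussion

### 4.1. Foreground coherence

**Result 3** (Appendix A). *For every sky distribution and every length $|\mathbf k|$,*

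$$
g\ge g_0\equiv0.873-0.25\,m_\beta-0.321\left[y^2m_\perp+(ya-|\mathbf k|)^2\right]. \tag{12}
$$

Thus a concentrated foreground remains highly coherent over the entire mission once the baseline phase is removed. For $m_\beta=0.03$ and $m_\perp=0.02$, Eq. (12) gives $g\ge0.7$ from 0.83 to 1.42 mHz. In what follows we assume $g_0\ge0$.

### 4.2. Impact on GB analysis

**Result 4** (Appendix B). *For sources distributed like the foreground,*

$$
\kappa_{\rm full}\ge1+\frac{1.6\,\xi_1\xi_2\,g_0^2}{\xi_1+\xi_2+\xi_3},\qquad
\kappa_{\rm block}\ge1+\frac{1.98\,\xi_1\xi_2\,g_0^2}{\xi_1+\xi_2+\xi_3}. \tag{13}
$$

*The second inequality holds for any length $|\mathbf k|$.*

Both stationary models are therefore overconfident by an amount of order unity wherever a concentrated foreground dominates. A small difference between their quoted SNRs does not show that either is accurate.

This does not conflict with the probability–probability tests of DXL, which used a different population. The estimates remain unbiased at linear order, and the error is in their scatter. Moreover, for a test population with second moment $H(t)$, the excess variance of the full-covariance model is $\overline{{\rm tr}(D^{-1}\Delta D^{-1}H)}$. Since $\overline\Delta=0$, only the time-varying part of $H$ contributes, and that part is small for isotropic sources (Appendix C). The nearby verification binaries used by DXL need not trace the foreground. A targeted test should inject sources toward the inner Galaxy near 1 mHz.

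### 4.3. Impact on network sensitivity

For isotropic sources, the same coherence is an advantage. Define

$$
G(t)=\int\frac{d\hat n}{4\pi}\,RR^\dagger .
$$

Its diagonal blocks are $G_0\mathbb 1$ with $G_0=2/5$. The overlap between the detectors is $\Gamma=\|G_{12}\|/G_0$, given in closed form in Appendix C. The block-diagonal model quotes a sky-averaged squared SNR proportional to

$$
\Sigma_{\rm block}={\rm tr}\big(D_{\rm block}^{-1}\overline G\big).
$$

This is the inverse of the "direct sum" sensitivity of DXL, restricted to LISA-Taiji.

We filter the steered data with the constant weight matrix

$$
M=M_2\otimes\mathbb 1_2,\qquad M_2=\begin{pmatrix}d_1&gF_0\\ gF_0&d_2\end{pmatrix}^{-1}. \tag{14}
$$

Let $\Sigma_{\rm steer}$ be the sky-averaged squared SNR that this filter actually achieves in the true noise.

**Result 5** (Appendix C). *For every sky distribution of the foreground,*

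$$
\frac{\Sigma_{\rm steer}}{\Sigma_{\rm block}}\ge
\frac{1-\eta^2}{(1+\Gamma)(1-\gamma^2)-\Gamma\nu\,(1+\gamma^2)}, \tag{15}
$$

*where $\gamma^2=\xi_1\xi_2g_0^2$, $\nu=1-\max(\xi_1,\xi_2)$, and $\eta=81/886$.*

The filter needs only one phase multiplication and constant weights. The optimal filter, which uses $C(t)^{-1}$, does at least as well and has $\kappa_h=1$ for every source.

For a point-like foreground the optimal filter does considerably better. With $N_1=N_2$ and $x=F_0/N_1$, Appendix C gives

$$
\frac{\Sigma_{\rm opt}}{\Sigma_{\rm block}}\ge\tfrac12(1-\eta^2)(1-\Gamma)(1+x). \tag{16}
$$

As $x\to\infty$, this gain is unbounded relative to either stationary model.

### 4.4. Summary

Table 1 evaluates the bounds at $y=2.5$, or $f=1.17$ mHz, where $\Gamma<0.392$. We use $x=10$, the order of magnitude reported by DXL near 1 mHz, and a more conservative $x=3$. At this frequency $g_0$ decreases with both moments, so each row holds for every sky whose moments are no larger.

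**Table 1.** Lower bounds for LISA-Taiji with equal instrumental noise, rounded down. The gain is $\Sigma_{\rm steer}/\Sigma_{\rm block}$.

| $m_\beta$ | $m_\perp$ | $g$ | $\kappa_{\rm full}$, $x=10$ | $\kappa_{\rm full}$, $x=3$ | Gain, $x=10$ | Gain, $x=3$ |
|---|---|---|---|---|---|---|
| 0 | 0 | 0.870 | 1.55 | 1.45 | 2.14 | 1.50 |
| 0.03 | 0.02 | 0.825 | 1.49 | 1.40 | 1.79 | 1.37 |
| 0.15 | 0.05 | 0.726 | 1.38 | 1.31 | 1.35 | 1.16 |

The Gaussian Milky Way fit used by Pozzoli et al. (2024) is centered at $\beta=-5.53^\circ$ and has principal widths 0.042 and 0.138. Reading these as standard deviations in radians places it within the second row. The simulated sky has heavier tails than that fit (Buscicchio et al. 2024), so the third row allows an rms radius of about $25^\circ$.

For the second row with $x=10$, the consequences are as follows.

- A source with $\kappa_h=1.49$ and a quoted SNR of 10 has an actual SNR of 8.2. In Gaussian noise, its nominal 90% SNR interval has 82% coverage.
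- The block-diagonal model has $\kappa\ge1.61$.
- With TianQin included and $\xi_3\le1/2$, the full-covariance model has $\kappa\ge1.38$.

For a point-like foreground with $x=10$, Eq. (16) gives a gain of at least 3.3.

The gains are proved relative to the block-diagonal curve. DXL find numerically that their full-covariance curve does not differ appreciably from it. At finite $x$, our comparison with that curve relies on their finding.

## 5. Conclusion and outlook

Averaging over the mission moves the foreground correlation into frequency-off-diagonal blocks that a stationary likelihood ignores. For sources that trace the foreground, the resulting error has a fixed sign and is given exactly by Eq. (4). Near 1 mHz, for the skies in Table 1, the true variance exceeds the quoted one by at least 31–55%. Keeping the time dependence removes this error, and baseline steering alone gives a guaranteed gain for isotropic sources.

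Several limitations remain.

1. Result 1 is exact for the stated ensemble, but Results 2–5 use the narrow-band model and Results 3–5 also use the long-wavelength response.
2. We have not evaluated $m_\beta$ and $m_\perp$ for the residual catalogue of DXL. The bounds of Results 3–5 are not claimed to be tight, and they become uninformative for a nearly isotropic foreground.
3. Selection effects make the resolved and unresolved populations differ (Jiang & Huang 2026). The value of $\kappa$ for a given resolved catalogue requires its own second moment $H(t)$.
4. We treat the unresolved set as fixed. Repeating the iterative subtraction with a calibrated statistic is a natural next step.

## Appendix A. Annual averages and the steered coherence

Put $s=\sin^2\beta$. The power in either circular channel is

$$
p_I=\sum_\tau|r_I^{\sigma\tau}|^2=\frac{1+6c_I^2+c_I^4}{8},\qquad
c_I=\tfrac12\sin\beta-\tfrac{\sqrt3}{2}\cos\beta\cos(\alpha_I-\lambda).
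$$

Its mean $\bar p$, and the coefficient $2p^{(2)}$ of $\cos2(\alpha_I-\lambda)$, are given by

$$
\bar p=\frac{886-156s-74s^2}{2048},\qquad
p^{(2)}=\frac{36(1-s)(9+s)}{2048}\le\frac{162}{443}\,\bar p. \tag{A1}
$$

Hence $F_0=S\int\bar p\,P(d\hat n)$, and $\langle\cdot\rangle$ has weight proportional to $\bar p\,P$.

In the annual mean of $\sum_\tau R_I^{2,\tau}R_I^{-2,\tau*}$, only the product of the $\mu=2$ and $\mu=-2$ terms survives. Its modulus is

$$
\left(\tfrac{9}{16}\right)^2\frac{(1-s)^2}{8}=\frac{81(1-s)^2}{2048}\le\eta\,\bar p .
$$

For every sky, therefore,

$$
D_{II}=d_I\begin{pmatrix}1&\eta_I\\ \eta_I^*&1\end{pmatrix},\qquad|\eta_I|\le\eta. \tag{A2}
$$

Next define $\Lambda=\sum_\tau r_1^{2,\tau}r_2^{2,\tau*}$, which satisfies $|\Lambda|\le(p_1+p_2)/2$. Since $r_I^{-\sigma,-\tau}=r_I^{\sigma\tau*}$, Eqs. (9)–(11) give

$$
gF_0=S\int P(d\hat n)\;\overline{{\rm Re}(e^{-i\pi/6}\Lambda)\cos\epsilon},\qquad
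\epsilon=\hat u\cdot(y\mathbf n_\perp-\mathbf k). \tag{A3}
$$

We bound the antenna factor and the phase factor in turn.

**Antenna factor.** For $\mu=2,1,0,-1,-2$, the values of $d_{\mu2}^2(-\pi/3)$ are $(81,108,54,12,1)/256$. The sums $\sum_\tau d_{\mu\tau}^2(\pi/2-\beta)$ equal $(1+6s+s^2)/8$, $(1-s^2)/2$, and $3(1-s)^2/4$ for $|\mu|=2$, $1$, and $0$. Each term of $\overline\Lambda$ carries the phase $40^\circ\mu$. Thus

$$
\begin{aligned}
2048\,{\rm Re}(e^{-i\pi/6}\overline\Lambda)
&=(81\cos50^\circ+\cos110^\circ)(1+6s+s^2)\\
&\quad+(432\cos10^\circ+48\cos70^\circ)(1-s^2)\\
&\quad+324\cos30^\circ\,(1-s)^2\\
&\ge774.1-250.9s-109.6s^2 .
\end{aligned}
$$

Subtracting $(0.873-0.25s)(886-156s-74s^2)$ leaves at least $0.6+106.7s-84s^2-18.5s^3$, which is positive on $[0,1]$. So

$$
{\rm Re}(e^{-i\pi/6}\overline\Lambda)\ge(0.873-0.25s)\,\bar p. \tag{A4}
$$

**Phase factor.** Since $1-\cos\epsilon\le\epsilon^2/2$, the factor $\cos\epsilon$ lowers the integrand of (A3) by at most $\overline{(p_1+p_2)\epsilon^2}/4$. Write $\mathbf b=y\mathbf n_\perp-\mathbf k$. Then $\epsilon^2=|\mathbf b|^2[1+\cos(2\alpha+{\rm const})]/2$. The second harmonic of $(p_1+p_2)/2$ has amplitude $2p^{(2)}\cos40^\circ$. By (A1), the loss is at most

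$$
\tfrac14|\mathbf b|^2\big(\bar p+p^{(2)}\cos40^\circ\big)\le0.321\,|\mathbf b|^2\,\bar p. \tag{A5}
$$

Finally, $\langle|\mathbf b|^2\rangle=y^2m_\perp+(ya-|\mathbf k|)^2$. Inserting (A4) and (A5) into (A3) proves Result 3.

**Nonsingularity for a point source.** Let $y\cos\beta\ne0$. A null vector of $\overline F$ would annihilate $R(t)^\dagger$ at all times. For each helicity, this equates one trigonometric polynomial in $\alpha$ to another multiplied by $e^{iy\hat u\cdot\hat n}$. That exponential is not a rational function of $e^{i\alpha}$, so both polynomials vanish. The two halves of the vector then annihilate $\overline F_{11}$ and $\overline F_{22}$ separately. These blocks are nonsingular because $\eta<1$, so the vector is zero.

## Appendix B. Derivation of the variance bounds

For any Hermitian $Y(t)$, the Cauchy–Schwarz inequality applied to Eq. (7) gives

$$
V-Q\ge\frac{\big[\,\overline{{\rm tr}(Y\Delta)}\,\big]^2}{\overline{{\rm tr}(YDYD)}}. \tag{B1}
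$$

Choose $Y_{12}=wU$ and $Y_{21}=w^*U^\dagger$, with all other blocks zero.

We have $\overline{{\rm tr}(YD)}=0$ in both models. In the full-covariance model this follows from $\overline w=0$, and in the block-diagonal model from $D_{12}=0$. Hence $\overline{{\rm tr}(Y\Delta)}=4gF_0$.

The denominator is

$$
2T+2\,{\rm Re}\big[\,\overline{w^2}\,{\rm tr}(UD_{21}UD_{21})\big],\qquad T={\rm tr}(UD_{22}U^\dagger D_{11}).
$$

Equation (A2) gives $T\le2d_1d_2(1+\eta^2)$.

Positivity of $D$ allows us to write $D_{21}=D_{22}^{1/2}KD_{11}^{1/2}$ with $\|K\|\le1$. Setting $B=D_{11}^{1/2}UD_{22}^{1/2}$, we find

$$
|{\rm tr}(UD_{21}UD_{21})|=|{\rm tr}(BKBK)|\le\|B\|_F^2=T .
$$

Also $|\overline{w^2}|=|J_0(2z_0)|<0.2376$. For the full-covariance model, therefore,

$$
V-Q\ge\frac{4\,\xi_1\xi_2g^2}{1.2376\,(1+\eta^2)}\ge3.2\,\xi_1\xi_2g^2 .
$$

For the block-diagonal model the factor 1.2376 is absent, and the coefficient is at least 3.96.

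Equation (5), applied in the circular basis, gives $Q\le2(\xi_1+\xi_2+\xi_3)$. Dividing by this bound and using $g\ge g_0\ge0$ proves Result 4.

## Appendix C. Derivation of the sensitivity bounds

**Isotropic overlap.** The two constellation planes are tangent to a common sphere, with opening angle $\omega$ given by $\cos\omega=(1+3\cos40^\circ)/4$. The singular values of $G_{12}/G_0$ are $|\Theta_1\pm\Theta_2|$ (Flanagan 1993; Seto 2020), where

$$
\begin{aligned}
\Theta_1&=\cos^4\tfrac\omega2\left(j_0+\tfrac57j_2+\tfrac3{112}j_4\right),\\
\Theta_2&=\left(-\tfrac38j_0+\tfrac{45}{56}j_2-\tfrac{169}{896}j_4\right)
+\left(\tfrac12j_0-\tfrac57j_2-\tfrac{27}{224}j_4\right)\cos\omega\\
&\quad-\left(\tfrac18j_0+\tfrac5{56}j_2+\tfrac3{896}j_4\right)\cos2\omega ,
\end{aligned}
$$

and the $j_\ell$ are spherical Bessel functions of $y$. Thus $\Gamma=|\Theta_1|+|\Theta_2|$. At $y=2.5$ we have $(j_0,j_2,j_4)=(0.23939,\,0.26007,\,0.03091)$, so $\Theta_1=0.3545$ and $\Theta_2=0.0367$.

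By Eq. (9), the diagonal entries of $R_1R_2^\dagger$ depend on time only through $\alpha-\lambda$. The diagonal entries of $G_{12}$ are therefore constant. Only the off-diagonal entries vary, and they have modulus $G_0|\Theta_2|$. In particular,

$$
\overline{w^*\,{\rm tr}(U^\dagger G_{12})}=0. \tag{C1}
$$

**Steered filter.** Primes denote steered quantities. Write $G'=G_0\mathbb 1+G'_{\rm off}$, with $\|G'_{\rm off}\|=\Gamma G_0$. The filter (14) has

$$
q=\overline{h'^\dagger Mh'},\qquad v=\overline{h'^\dagger MC'Mh'}.
$$

Averaging over sky position and polarization, the Cauchy–Schwarz inequality gives

$$
\Sigma_{\rm steer}=\mathbb E[q^2/v]\ge(\mathbb Eq)^2/\mathbb Ev .
$$

By (C1), $\mathbb Eq=2G_0\,{\rm tr}M_2$. The mean variance $\mathbb Ev=\overline{{\rm tr}(MC'MG')}$ has three parts.

1. The $G_0\mathbb 1$ part equals $2G_0\,{\rm tr}M_2$. This is because $M_2$ is real and symmetric, and the real part of the channel trace of $\overline{C'}$ is $2M_2^{-1}$.
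2. The instrumental part $\overline{{\rm tr}(MNMG'_{\rm off})}$ vanishes by (C1).
3. Since $MF'M$ is positive semidefinite, the foreground part is at most
$$
\Gamma G_0\,{\rm tr}\big(M\overline{F'}M\big)=2\Gamma G_0\left[{\rm tr}M_2-{\rm tr}\big(M_2^2\,{\rm diag}(N_1,N_2)\big)\right].
$$

Put $\tilde\gamma^2=\xi_1\xi_2g^2$. Inverting the $2\times2$ matrix in (14) and using $N_I\ge\nu d_I$, we obtain

$$
{\rm tr}M_2=\frac{d_1+d_2}{d_1d_2(1-\tilde\gamma^2)},\qquad
\frac{{\rm tr}\big(M_2^2\,{\rm diag}(N_1,N_2)\big)}{{\rm tr}M_2}\ge\nu\,\frac{1+\tilde\gamma^2}{1-\tilde\gamma^2}.
$$

Consequently,

$$
\Sigma_{\rm steer}\ge\frac{2G_0\,(d_1^{-1}+d_2^{-1})}{(1+\Gamma)(1-\tilde\gamma^2)-\Gamma\nu(1+\tilde\gamma^2)}.
$$

The denominator is positive and decreases with $\tilde\gamma^2$, so we may replace $g$ by $g_0$. Equation (A2) gives

$$
\Sigma_{\rm block}\le\frac{2G_0\,(d_1^{-1}+d_2^{-1})}{1-\eta^2}. \tag{C2}
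$$

The ratio of these two bounds proves Result 5.

**Point-like foreground.** Let $\Pi(t)$ project onto the null space of $F(t)$, which has dimension at least two. For $N_1=N_2$ we have $C^{-1}\succeq\Pi/N_1$. Since $G\succeq(1-\Gamma)G_0\mathbb 1$,

$$
\Sigma_{\rm opt}=\overline{{\rm tr}(C^{-1}G)}\ge2(1-\Gamma)G_0/N_1 .
$$

Combining this with (C2) proves Eq. (16). This lower bound is independent of $S$. Both stationary values tend to zero as $S\to\infty$, because $\overline F$ is nonsingular.
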